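# Complete inversion in quantum well hot hole lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An in-plane electric field can by itself move almost all the holes in a quantum well structure into its second subband. We put a weakly coupled side well of light mass next to a 100 Å [101] GaAs well. Streaming holes then pass adiabatically from HH1, through the side well, into HH2, and LO phonon emission returns them to the start of the same branch. For infinite-well $k\cdot p$ bands, and Boltzmann transport with Landau–Zener transitions, we prove that the inversion becomes complete in the limit of ideal streaming and weak phonon coupling. For a stated range of side wells, the limiting spectrum has gain and no direct absorption from 1.5 to 2.4 THz. A single wider well also becomes completely inverted, over a range of wave vectors, because its two lowest subbands cross exactly.

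## I. Introduction

Bulk hot hole lasers amplify THz radiation by trapping light holes in crossed electric and magnetic fields [1]. Kinsler and Wenckebach [2] showed that a quantum well can do without the magnetic field. Their Monte Carlo simulations of a 100 Å [101] GaAs well gave optical gain, arising from small pockets of $k$-space in which HH2 is more populated than HH1.

Several other schemes use in-plane pumping. Aleshkin, Andronov and co-workers proposed real-space and intervalley transfer [3], and simulated inversion in coupled wells with one rough interface [4]. Inversion has also been predicted for a stepped well with selective elastic scattering [5], and for holes streaming through resonant acceptor states [6]. Layered p-Ge has been studied in crossed fields [7], and non-equilibrium holes in wells can give gain without inversion [8]. The inversion schemes depend on unequal scattering rates or densities of states, or on magnetic trapping. We know of none without a magnetic field that has been proved to empty the lower laser branch.

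Here we give such a scheme for the well of Ref. [2]. Its ingredients are familiar: streaming, transfer between layers of different mass [3], and adiabatic passage [9]. The new step is to combine them into a closed cycle that stays on the second subband. We bound the fraction of holes that leave this cycle, allowing for residual scattering of any form, and then obtain the gain spectrum. The results are asymptotic and assume a cold lattice and non-interacting holes. All numbers were evaluated by hand from the formulas below.

## II. Quantum Wells

In a single well, a streaming hole climbs HH1, emits an LO phonon, and falls back to the bottom of HH1. Now add a side well whose subband starts a little *below* HH1 but rises steeply enough to cross both HH1 and HH2. Tunnelling turns these crossings into anticrossings. The second branch of the coupled structure is then HH1 at small $k$, the side subband at intermediate $k$, and HH2 at large $k$.

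A hole that starts at the bottom of HH1 follows this branch into HH2. When it emits an LO phonon it lands at the bottom of HH1 again, since emission into the other well is slow. A hole on the lowest branch goes from the side well into HH1, and its next emission also takes it to the bottom of HH1. Both routes therefore feed the second branch.

### A. Band structure

Take $z\parallel[101]$ and the field along $x\parallel[010]$. For a well of width $L$ we measure wave vectors in $\pi/L$ and hole energies in $\hbar^2\pi^2/2m_0L^2$, so the walls are at $z=\pm\pi/2$. For $L=100$ Å the energy unit is 3.76 meV and $E_{LO}=9.6$.

With $p=-i\partial_z$, the Luttinger Hamiltonian is $H=Ap^2+Bp+C$, where

$$
\begin{aligned}
A&=\gamma_1+\gamma_2\Sigma_1+\sqrt3\gamma_3\Sigma_2,\qquad
B=2\sqrt3(\gamma_3k_x\Sigma_4+\gamma_2k_y\Sigma_5),\\
C&=\gamma_1k^2+\gamma_2(k_y^2-2k_x^2)\Sigma_1-\sqrt3\gamma_3k_y^2\Sigma_2+2\sqrt3\gamma_3k_xk_y\Sigma_3 .
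\end{aligned}\tag{1}
$$

The $\Sigma_i$ are anticommuting Hermitian $4\times4$ matrices with unit square, and $(\gamma_1,\gamma_2,\gamma_3)=(6.85,2.10,2.90)$. The heavy and light eigenvalues of $A$ are $A_h=1.4057$ and $A_l=12.2943$, with product $D=17.2825$.

The subbands $E_1\le E_2\le\dots$ are doublets, and we call the first two HH1 and HH2. The phonon emission threshold is $E_{th}=A_h+E_{LO}$. On the $k_x$ axis we write $s=k_x^2$. The bulk bands there are

$$
E_\pm(s,p)=\gamma_1(p^2+s)\pm\left(29.64p^4+83.28p^2s+17.64s^2\right)^{1/2}.\tag{2}
$$

They obey $E_+\ge A_lp^2$ and $E_-\ge1.355p^2$. The second bound follows on squaring, which gives a quadratic with negative discriminant.

**Secular equation.** The infinite well is known to be solvable [10], and we need its solution in the following form. Put $M=A^{-1/2}(E-C)A^{-1/2}$ and $\kappa^2=B^2/D$. Then $\phi=A^{1/2}\psi$ satisfies $(p^2+Bp/\sqrt D-M)\phi=0$.

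The matrix $M$ involves only $1,\Sigma_1,\Sigma_2,\Sigma_3$. It therefore has two double eigenvalues $\alpha\ge\beta$, and $B$ exchanges their eigenspaces. For every $\mathbf k$ the problem splits into two copies of

$$
(p^2-\alpha)U+\kappa pV=0,\qquad(p^2-\beta)V+\kappa pU=0 .\tag{3}
$$

Let $P_{1,2}=p_{1,2}^2$ be the roots of $(P-\alpha)(P-\beta)=\kappa^2P$, with $P_1\ge P_2$ when they are real. Solutions with even $U$ combine the two pairs $U=\cos p_iz$, $V=-i(P_i-\alpha)\sin(p_iz)/\kappa p_i$. For solutions with even $V$, exchange $U$ with $V$ and $\alpha$ with $\beta$. So $E$ is a level when

$$
R(\xi)\equiv(P_1-\xi)T(P_1)-(P_2-\xi)T(P_2)=0,\qquad T(P)=\frac{\tan(\pi\sqrt P/2)}{\sqrt P},\tag{4}
$$

for $\xi=\alpha$ or $\xi=\beta$. At singular points we use the regular form $\Phi=c_1c_2R/(P_1-P_2)$, where $c_i=\cos(\pi p_i/2)$. On the axis,

$$
\begin{aligned}
D(\alpha+\beta)&=13.7E-111.485s,\qquad D(P_1+P_2)=13.7E-10.565s,\\
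D\alpha\beta&=DP_1P_2=(E-2.65s)(E-11.05s).
\end{aligned}\tag{5}
$$

For $s>0$ we have $\alpha\ne\beta$, because $E-C$ is not a multiple of $A$. Since $\Phi$ is linear in $\xi$, two doublets coincide only if it vanishes identically. With $S_i=\sin(\pi p_i/2)/p_i$, this means $S_1c_2=S_2c_1=0$. It cannot happen when $P_1=P_2$, because $S$ and $c$ have simple and distinct zeros. Hence:

> Two subbands meet exactly when $p_1$ and $p_2$ are distinct positive integers of the same parity. $\quad(*)$

Table I lists the two lowest levels. At $s=0$ they are $A_h$ and $4A_h$. Each other entry locates a sign change of $R$ to within 0.01, with $\xi=\alpha$ for $E_1$ and $\xi=\beta$ for $E_2$.

**Table I.** Subband energies on the $k_x$ axis.

| $s$ | 0 | 0.45 | 0.75 | 1.10 | 1.44 | 3.30 |
|---|---|---|---|---|---|---|
| $E_1$ | 1.41 | 3.77 | 4.24 | 4.60 | 5.03 | 8.33 |
| $E_2$ | 5.62 | 5.30 | 6.42 | 7.65 | 8.49 | 11.09 |

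The near crossing noted in Ref. [2] appears here as an anticrossing of about 6 meV near $s=0.45$. The next lemma controls the bands between the tabulated points.

**Lemma.** For the 100 Å well:

(a) $E_1(\mathbf k)$ has a unique, non-degenerate minimum at $\mathbf k=0$.

(b) On the axis, $E_1\le A_h+7s$ and $E_3>12.19$. No two subbands meet below 12.19.

(c) $E_2<9.44$ for $s\le1.35$, and $E_2<6.97s$ for $s\ge1.35$. HH2 first reaches $E_{th}$ at a point $s_0=k_0^2$ with $1.86<s_0<3.3$.

(d) $E_2-E_1>2.7$ for $s\le0.1$, and $E_3-E_2>2.7$ for $s\le s_0$.

*Proof.* (a) The bulk bound $H\ge(\gamma_1-2\gamma_3)(p^2+k^2)$ gives $E_1\ge1.05(1+k^2)\ge1.47$ for $k^2\ge0.4$.

For $k^2\le0.4$, write $p^2+Bp/\sqrt D=(p+B/2\sqrt D)^2-\kappa^2/4$. The square is gauge equivalent to $p^2\ge1$. Thus $H\ge C+\lambda A$, with $\lambda=1-\kappa^2/4\ge1-1.46k^2$.

The vectors of $\Sigma$-coefficients of $A$ and $C$ have lengths $g=5.444$ and at most $2\gamma_3k^2$, and their scalar product is non-positive. Therefore

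$$
E_1\ge\lambda A_h+\gamma_1k^2-\frac{2\gamma_3^2k^4}{\lambda g}\ge A_h+1.8k^2 .
$$

(b) Let $\chi$ be a heavy eigenvector of $A$. The trial functions $\chi\cos z$ and $B\chi\sin2z$, once normalised, have energies $A_h+8.47s$ and $4A_l+5.23s$. Their squared coupling is $72.71s$. Since $1.471(47.78-1.77s)<72.71$, the lower eigenvalue is at most $A_h+7s$.

Relaxing the walls to antiperiodic boundary conditions can only lower the levels, and gives the bulk energies at odd $p$. Only two of these doublets, $E_-(s,\pm1)$, can lie below $9\times1.355>12.19$. This bounds $E_3$, and also confirms the labels in Table I. By $(*)$, a degeneracy needs $p_1\ge3$, and hence $E>12.19$.

(c) The trial functions $\chi\cos z$ and $\chi\sin2z$, taken for both heavy spinors, give $E_2\le4A_h+8.471s$. This covers $s\le0.45$.

Rescaling $z$ turns an increase of $k_x$ into a widening of the well. So $E_n/s$ is non-increasing in $s$. Applying this to the right of the entries of Table I gives the upper bounds on $E_2$, and also $s_0>1.86$. The last entry gives $s_0<3.3$.

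(d) First put $E=4.9$ and $0<s\le0.1$. Equations (2) and (5), together with $M\le EA^{-1}$, give

$$
0<P_2\le\beta<0.4,\qquad3.42<P_1<3.62,\qquad\alpha>2.83 .
$$

It follows that $-0.131<T(P_1)<-0.081$ and $\pi/2<T(P_2)<2.43$, so $R(\alpha)>0$. Also $\beta-P_2=\kappa^2\beta/(P_1-\beta)<0.078$, so

$$
R(\beta)<-3.02\times0.081+0.078\times2.43<0 .
$$

No subband crosses this energy. Hence $E_2>4.9$, while $E_1<2.11$ by (b).

The bound on $E_3-E_2$ follows from (b) and (c) when $s\le1.35$. For $1.35\le s\le3.3$ it is enough to show that $E_3>14$. Suppose instead that $E=E_3\le14$.

Here $E_+(s,1)>14$, so the antiperiodic comparison forces $P_1\ge9$. Equation (2) gives $P_1<10.34$, and (5) gives $P_2=-r^2$ with $0<r<1.17$. The eigenvalue $\alpha$ increases with $E$ and decreases with $s$, so it is largest at $E=14$, $s=1.35$, where it is below 2.61.

If $P_1=9$, then $\Phi\ne0$. Otherwise $T(P_1)<-0.88$, and for both values of $\xi$

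$$
R(\xi)<-6.39\times0.88+2.61\,\pi/2+1.17<0 .
$$

So $E$ is not a level, which is a contradiction. ∎

### B. Inversion

We describe the side well by one parabolic heavy-hole doublet with a fixed envelope:

$$
E_S=A_h-\Delta+ak^2,\qquad a=m_0/m_S .\tag{6}
$$

Strained InGaAs is a candidate, since an in-plane hole mass of $0.14m_0$ has been measured in it [11]. The tunnelling element to HH1 or HH2 is $t$ times a fixed $2\times2$ matrix. We take this matrix to be analytic in $\mathbf k$ and invertible at $\mathbf k=0$, as it is for tunnelling between heavy-hole states.

The kinetic model is as follows.

1. The field $F$ advances $k_x$ by one unit in the time $\tau=\pi\hbar/eFL$.
2. Within each well, holes emit LO phonons at the golden-rule Fröhlich rates. The overall scale of these rates is $W$.
3. At a crossing of $E_S$ with $E_j$, a hole fails to follow its adiabatic branch with the Landau–Zener probability $\exp[-2\pi t_j^2/(eF|\partial_{k_x}(E_S-E_j)|)]$, in physical units [12]. The singular values $t_j$ of the tunnelling matrix give the two spin channels.
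4. All other processes have arbitrary final states and a total rate of at most $\nu+O(Wt^2/E_{LO}^2)$. The rate $\nu$ covers acoustic, piezoelectric and impurity scattering, and tunnelling across the gaps of the main well. The second term is phonon-assisted transfer between the wells, whose amplitude is $O(t/E_{LO})$ away from the crossings.
5. A hole that reaches a cut-off $E_{th}+\delta$ is put back anywhere below $E_{th}$, by any rule. Here $\delta$ is small and fixed.

We exclude accidental values of $E_{LO}$ and $\Delta$. These are the values for which, on the axis, HH2 meets the threshold tangentially, or a crossing is tangential or has a singular tunnelling matrix. By (b) the bands are analytic, so only finitely many values are lost. The inequalities of the Lemma survive a small change of $E_{LO}$.

Below, $K$ and $c$ denote positive constants that do not depend on $F$, $t$, $W$ or $\nu$.

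**Theorem 1.** Let $L=100$ Å, $m_S\le0.14m_0$ and $0<\Delta\le1.5$ (5.6 meV). In any stationary state, the fraction of holes that are not on the second branch is at most $K\epsilon$, where

$$
\epsilon=\nu\tau+W\tau\frac{t^2}{E_{LO}^2}+e^{-cW\tau}+e^{-ct^2\tau/\hbar E_{LO}} .\tag{7}
$$

As $\epsilon\to0$, the distribution converges weakly to the uniform one on the segment $0\le k_x\le k_0$, $k_y=0$ of that branch.

All four terms can be small together. Put $\mu=\nu/W+\hbar W/E_{LO}$, and choose $t^2=\hbar WE_{LO}$ and $W\tau=c^{-1}\ln(1/\mu)$. Then

$$
\epsilon=O\big(\mu\ln(1/\mu)\big).\tag{8}
$$

Small $\mu$ is just the usual requirement for streaming with weakly coupled phonons.

*Proof.* We may assume that $\epsilon$ is small. All the estimates hold for any spin state.

*Geometry.* The side subband can emit within its own well only where $ak^2\ge E_{LO}$, and there $E_S>9.5$. Also $E_S>7.14s-0.1$. By (c), any such state on the axis lies above HH2. So does the side state at $s_0$, which means that the second branch reaches $E_{th}$ as HH2.

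By continuity, these properties hold in a strip $|k_y|\le\eta$, and the crossings in that strip are transverse, with invertible tunnelling matrices. By (a), for small $\delta$ the HH1 states with $E_1\le A_h+\delta$ form a small region $\mathcal D$ inside the strip, on which $E_S<E_1$. Thus $\mathcal D$ belongs to the second branch. Every LO emission within the main well ends in $\mathcal D$.

*Emission rates.* Every state with energy between $E_{th}$ and the cut-off emits at a rate of at least $cW$. This is clear for the side well, whose own threshold is lower.

In the main well, the final density of states is positive at threshold, and the final state is $\chi\cos z$. The rate can therefore vanish only if the initial state $\psi$ has no heavy component. The heavy part of $H\psi=E\psi$ would then be a first-order linear equation for $\psi$. This equation is regular because $B$ is invertible for $\mathbf k\ne0$, so the wall condition forces $\psi=0$. No level at $\mathbf k=0$ lies at threshold, and compactness gives the bound.

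Rising from $E_{th}$ to the cut-off takes a time of at least $c\tau$. A hole does so without emitting with probability at most $e^{-cW\tau}$.

*Good flights.* Start a hole in $\mathcal D$. Call its flight good if it stays on the second branch and ends with an LO emission into $\mathcal D$. On this branch no emission within either well is possible before HH2 reaches $E_{th}$. A good flight therefore lasts between $c\tau$ and $K\tau$.

A flight can fail only through process 4, at one of finitely many crossings, or at the cut-off. Its failure probability is at most $K\epsilon$.

*Recovery.* Start a hole in any state. The range of $k_x$ below the cut-off is bounded. With probability $1-K\epsilon$, the hole therefore emits within a time $K\tau$, after being put back at most once. If it emits in the main well, it lands in $\mathcal D$.

If it emits in the side well, it lands on a circle on which $E_S\le A_h+\delta$. Such states are on the lowest branch. The phonon wave vector is bounded above and away from zero, so the angular density on this circle is bounded below. The hole thus lands in the strip with probability at least $c$.

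It then follows the lowest branch with probability $1-K\epsilon$. In the strip, that branch contains no side state able to emit within its well. The next emission therefore comes from HH1 and ends in $\mathcal D$.

So from any state, the hole lands in $\mathcal D$ within a time $K\tau$ with probability at least $c$. Iterating this bound shows that the mean recovery time is at most $K\tau$.

*Averaging.* Cut the history of a hole at its landings in $\mathcal D$. These occur at a mean rate of at most $K/\tau$. Each begins a failed flight with probability at most $K\epsilon$, and each failure costs a mean time of at most $K\tau$. The fraction of time spent outside good flights is therefore at most $K\epsilon$.

Finally, the energy overshoot before emission has an exponential tail on the scale $E_{LO}/W\tau$. By (a), the landing point is typically $O((W\tau)^{-1/2})$ from the origin. In the limit, every flight runs along the axis from 0 to $k_0$ at constant speed in $k_x$, which gives the uniform distribution. ∎

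### C. Gain

An empty lowest branch does not by itself ensure gain, because the holes can still absorb into higher subbands. We therefore count all direct transitions.

At a fixed non-zero frequency, the dipoles between the wells are $O(t)$ and vanish in the limit. Let $n(k_x)$ label the occupied subband, and let $r_{nm}$ be the dipole length along the polarisation, with $|r_{nm}|^2$ summed over final spin. Theorem 1 and the golden rule give the limiting gain cross-section per hole:

$$
\sigma(\omega)=\frac{4\pi^2\alpha_f\hbar\omega}{n_rk_0}\int_0^{k_0}\!dk_x\sum_m|r_{nm}|^2\,\mathrm{sgn}(E_n-E_m)\,\delta\big(|E_n-E_m|-\hbar\omega\big).\tag{9}
$$

Here $\alpha_f$ is the fine structure constant and $n_r$ is the refractive index. Only the main well contributes, and the limit is taken at a fixed, arbitrarily fine spectral resolution.

**Theorem 2.** Suppose in addition that $m_S\le0.09m_0$ and $\Delta\le0.1(a-7)$. Then, in the limit $\epsilon\to0$:

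(i) More than half of all the holes are in HH2, and they outnumber those in HH1 by more than two to one.

(ii) For $1.6<\hbar\omega<2.7$, that is from 1.46 to 2.45 THz, there is no direct absorption in any polarisation, and

$$
\sigma(\omega)=\frac{4\pi^2\alpha_f}{n_r}\sum\frac{\hbar\omega\,|r_{12}|^2}{k_0\,|d(E_2-E_1)/dk_x|}.\tag{10}
$$

The sum runs over the points of the occupied part of HH2 at which $E_2-E_1=\hbar\omega$.

(iii) For $z$ polarisation, the gain is strictly positive at all but finitely many frequencies in this window.

For example, $m_S=0.08m_0$ allows offsets $\Delta$ of up to 2 meV.

*Proof.* By (b), $E_S-E_1\ge(a-7)s-\Delta$, which is positive for $s>0.1$. So HH1 is occupied only where $s\le0.1$.

For $s\ge0.45$ we have $E_S>1+11s$. Table I and the scaling bound give $E_2\le11.8s$ for $0.45\le s\le0.75$, and $E_2<8.6s$ beyond. So HH2 is occupied for all $0.45\le s\le s_0$. Since $s_0>1.86$, the HH2 fraction exceeds $1-\sqrt{0.45/1.86}>1/2$. The ratio of HH2 to HH1 holes exceeds $(\sqrt{1.86}-\sqrt{0.45})/\sqrt{0.1}>2$. This proves (i).

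By (d), every upward transition from an occupied state needs more than 2.7 units of energy. Only the HH2 to HH1 term of (9) remains in the window, which proves (ii).

The splitting $E_2-E_1$ is below 1.6 at $s=0.45$ and above 2.7 at $s=1.44$. Every frequency in the window is therefore resonant somewhere on the occupied part of HH2. The function $|z_{12}|^2$ is analytic in $k_x$ and equals $(16L/9\pi^2)^2$ at $k_x=0$. It thus has only finitely many zeros on the segment, which proves (iii). ∎

To indicate the size of the gain, take $s=0.75$, which corresponds to 2.0 THz. The eigenfunctions of (3) give $|z_{12}|\approx0.2$ nm and $|x_{12}|\approx3.3$ nm, so in-plane polarisation is much the stronger here. With $d(E_2-E_1)/dk_x\approx5.2$, $k_0\approx1.8$ and $n_r=3.6$, this resonance contributes $\sigma\approx2\times10^{-15}$ cm². Drude absorption is not included in (9). It is proportional to the collision frequency, and so is expected to be smaller by a factor of order $1/\omega\tau$.

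### D. A single well

The criterion $(*)$ offers a second route to inversion. It needs no side well, and the phonon coupling can be held at its GaAs value.

Setting $(p_1,p_2)=(3,1)$ in (5) gives

$$
E=12.615+0.7712s,\qquad19.312s^2-153.37s+3.59=0 .
$$

The larger root is $s_c=7.92$, with $E_c=18.72$. There $E_-(s_c,1)=E_-(s_c,3)=E_c$ is the lowest antiperiodic level, so the two subbands that meet are HH1 and HH2.

Near this point, (4) becomes $(9-\xi)\,dp_2=3(1-\xi)\,dp_1$. This gives different directions for $\xi=\alpha$ and $\xi=\beta$. The root $s_c$ is simple, so $(p_1,p_2)$ are good local coordinates, and the crossing is transverse.

Equation (3) holds for every direction of $\mathbf k$. By the implicit function theorem, the crossing therefore continues as a line through the axis. A hole driven through an exact transverse crossing follows the analytic branch, with a probability that tends to one as $F\to0$ [13]. It thus passes from the lower subband to the upper one.

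**Theorem 3.** Consider a single infinite [101] GaAs well with $135\text{ Å}\le L\le175\text{ Å}$, excluding finitely many widths. Let $W\tau\to\infty$ and $\nu\tau\to0$ at fixed $W$, and let $k_0$ again be the point at which HH2 first reaches threshold beyond the crossing. For $\sqrt{s_c}<k_x<k_0$, the upper subband is occupied and the lower one is empty. The holes in this range are a fraction of at least $1-\sqrt{E_c/E_{th}}$ of the total, which is 22% at 175 Å.

*Proof.* For these widths, $E_c<E_{th}<30.9$.

The heavy plane waves with $p=\pm1,\pm3$ span two doublets that vanish at the walls. Hence $E_2\le\max[E_-(s,1),E_-(s,3)]$. Both functions are convex in $s$, and both are at most $E_c$ at $s=0$ and at $s=s_c$. So no hole emits before the crossing.

The other $(3,1)$ degeneracy, at $s=0.02$, lies far above HH1 by (b). Every remaining degeneracy has $P_1+P_2\ge20$. By (5), it has $E>25$, and $E>31$ if $s\ge s_c$. The flight therefore meets only one crossing.

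Every emission ends in $\mathcal D$, so the proof of Theorem 1 applies with a simpler recovery step. The widths excluded are those at which a level at $\mathbf k=0$, or a stationary point of HH2, lies at threshold. Finally, the scaling bound gives $k_0^2\ge s_cE_{th}/E_c$. ∎

The splitting just beyond this crossing is small, and holes that have not yet reached the crossing absorb at the same frequencies. We have not proved net gain for this design. Finite barriers may also open a gap at the crossing. The side well design needs no exact crossing in the main well.

## III. Conclusions

The earlier simulations of the 100 Å [101] GaAs well [2] found inversion in parts of $k$-space. We have shown that, with a light-mass side well, the same well can be driven to complete inversion by an electric field alone. The loss from the upper branch is $O(\mu\ln(1/\mu))$, whatever the form of the residual scattering. The limiting gain is given by (10), over a window about 1 THz wide that is free of direct absorption.

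These limit theorems do not certify a particular device. A rough golden-rule estimate gives $W\approx2$ ps$^{-1}$ and $\hbar W/E_{LO}\approx0.03$ for GaAs. However, we have not evaluated the constants in (7), which worsen as $\Delta$ decreases, and the real losses may be tens of per cent. Hole–hole scattering will also limit the usable density, and Theorem 2 asks for a side well lighter than the one measured in Ref. [11]. The next step is a simulation with finite barriers and Landau–Zener transitions, to find the best offset, tunnel coupling and field.

## References

[1] Special issue on far-infrared semiconductor lasers, Opt. Quantum Electron. **23** (1991).

[2] P. Kinsler and W. Th. Wenckebach, *Towards quantum well hot hole lasers*, arXiv:cond-mat/0201396.

[3] V. Ya. Aleshkin, A. A. Andronov *et al.*, Proc. SPIE **4318** (2001), doi:10.1117/12.417598; V. Ya. Aleshkin, A. A. Andronov and A. A. Dubinov, Fiz. Tekh. Poluprovodn. **37**, no. 2 (2003).

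[4] V. Ya. Aleshkin and A. A. Dubinov, Fiz. Tekh. Poluprovodn. **36**, no. 6 (2002).

[5] A. Hernández-Cabrera, P. Aceituno and F. T. Vasko, Phys. Rev. B **67**, 045304 (2003).

[6] M. A. Odnoblyudov *et al.*, arXiv:cond-mat/9811358.

[7] M. V. Dolguikh, A. V. Muravjov and R. E. Peale, J. Appl. Phys. **98**, 023107 (2005); **99**, 093106 (2006).

[8] M. F. Pereira, Phys. Rev. B **78**, 245305 (2008).

[9] N. V. Vitanov, A. A. Rangelov, B. W. Shore and K. Bergmann, arXiv:1605.00224.

[10] S. S. Nedorezov, Sov. Phys. Solid State **12**, 1814 (1971); L. C. Andreani, A. Pasquarello and F. Bassani, Phys. Rev. B **36**, 5887 (1987). For this orientation, see *Valence subband structure of ⟨011⟩-oriented quantum wells*, J. Appl. Phys. **78**, 288 (1995).

[11] J. E. Schirber, I. J. Fritz and L. R. Dawson, Appl. Phys. Lett. **46**, 187 (1985).

[12] C. Zener, Proc. R. Soc. Lond. A **137**, 696 (1932).

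[13] M. Born and V. Fock, Z. Phys. **51**, 165 (1928).
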